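\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{{\bfseries\itshape #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cvar}{cvar}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\Turn}{Turn}
\DeclareMathOperator{\Step}{Step}
\DeclareMathOperator{\Arc}{Arc}

\title{Converses to the four vertex theorems for polygons}
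\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The four vertex theorem has two well-known analogues for convex polygons. One concerns the circles through three consecutive vertices, and the other concerns the circles tangent to three consecutive edges. Tabachnikov (2008) conjectured that both have a converse: every cyclic sequence of positive numbers with at least four local extrema should occur as the sequence of radii. We prove both conjectures. We also extend the first to polygons on the sphere, and the second to circles replaced by any convex body without corners.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\noindent The \newword{four vertex theorem} of Mukhopadhyaya \cite{Muk09} states that the curvature of a smooth oval has at least four local extrema. Its converse was proved by Gluck \cite{Glu71}: every positive continuous function on the circle with at least two local maxima and two local minima is the curvature of a suitably parametrized oval. Dahlberg \cite{Dah05} later treated curvatures of arbitrary sign; see \cite{DGPV07} for a survey. In this paper we prove the corresponding converse theorems for polygons.

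There are two standard ways to assign radii of curvature to a convex polygon $z_1,\dots,z_n$, where indices are read modulo $n$ and edge $i$ joins $z_i$ to $z_{i+1}$. The $i$th \newword{circumradius} is the radius of the circle through $z_{i-1},z_i,z_{i+1}$. The polygon is \newword{coherent} if, for every $i$, the center of this circle lies in the interior of the angle of the polygon at $z_i$. The $i$th \newword{inradius} is the radius of the circle which touches the lines of the edges $i-1,i,i+1$ from their inner sides. More generally, let $K$ be a plane convex body \newword{without corners}, meaning that each boundary point lies on exactly one support line. The $i$th \newword{$K$-inradius} is the number $r_i>0$ such that a translate of $r_iK$ touches these three lines from their inner sides.

Unless they are constant, the circumradii of a coherent convex polygon have at least four local extrema, and so do the inradii of any convex polygon; see \cite{Mus04,Pak,Tab00}. (Throughout, a run of equal consecutive terms counts as one term.) Tabachnikov \cite[Section 5, Problem 2]{Tab08} conjectured that the converse holds in both cases. We are not aware of an earlier proof of either conjecture. Our main result establishes both:

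\begin{theorem}\label{main}
Let $n\ge4$, let $r=(r_1,\dots,r_n)$ be a cyclic sequence of positive numbers, and let $K$ be a plane convex body without corners. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item\label{main_extrema} $r$ is constant, or has at least two local maxima and two local minima;
\item\label{main_circum} $r$ is the sequence of circumradii of a coherent convex $n$-gon in the plane;
\item\label{main_in} $r$ is the sequence of $K$-inradii of a convex $n$-gon in the plane.
\end{enumerate}
If $r_i<\pi/2$ for all $i$, then these are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item\label{main_sphere} $r$ is the sequence of circumradii of a coherent convex $n$-gon on the unit sphere.
\end{enumerate}
\end{theorem}

Tabachnikov's conjectures are the implications \ref{main_extrema}$\Rightarrow$\ref{main_circum} and \ref{main_extrema}$\Rightarrow$\ref{main_in}, the latter for a disk.

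Like Gluck, we build a path with the prescribed curvature and close it up by a degree argument. However, his proof first reparametrizes the curvature so that it is nearly a step function with two values. This step has no direct analogue for polygons, because each edge is tied to two prescribed radii and can contribute only a bounded amount of turning. We use two other degenerations:
\begin{enumerate}[label=(\arabic*),leftmargin=36pt,itemsep=4pt]
\item For inradii, we use a loop of paths in which some exterior angle is always close to $\pi$. This angle controls the direction in which the path fails to close.
\item For circumradii, we collapse all but four edges. Two of these are attached to the second lowest local minimum of $r$, and the other two slide along the valley around the lowest minimum. This produces a two-dimensional family in which some path must close.
\end{enumerate}

\subsection*{Outline}
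Section \ref{sec:background} collects the background we need and shows that condition \ref{main_extrema} is necessary for circumradii. Section \ref{sec:inradii} treats inradii, and Section \ref{sec:circumradii} constructs polygons with given circumradii. Theorem \ref{main} is the combination of Propositions \ref{necessity}, \ref{inradii} and \ref{circumradii}. Section \ref{sec:problems} lists some open problems. We end in Section \ref{sec:example} with a pentagon for which the sliding in (2) cannot be avoided.

\section{Polygons and sign variation}\label{sec:background}

\noindent In this section we fix conventions and reprove the known necessity of \ref{main_extrema} for circumradii, in a form which allows equal radii and covers the sphere. See \cite{OT01} for the general connection between sign variation and vertex theorems for polygons.

\subsection{Convex polygons}
We regard the plane as $\{1\}\times\RR^2\subseteq\RR^3$, and the sphere as the unit sphere of $\RR^3$. Circles on the sphere always have radius less than $\pi/2$. To treat the two geometries together, put $\sn(s)=\tn(s)=s$ in the plane, and $\sn(s)=\sin s$, $\tn(s)=\tan s$ on the sphere.

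We call $u_1,\dots,u_n\in\RR^3$ \newword{totally positive} if $\det(u_i,u_j,u_k)>0$ whenever $i<j<k$. This property is invariant under cyclic shifts. In either geometry, a \newword{convex polygon} is a totally positive sequence of points. We use two elementary facts:
\begin{itemize}[itemsep=2pt]
\item If $(u_i)$ is totally positive, then so is the polar sequence $(u_i\times u_{i+1})$.
\item A closed polygonal path in the plane is a convex polygon if it turns left by an angle in $(0,\pi)$ at every vertex, and these angles add up to $2\pi$.
\end{itemize}

\subsection{Total positivity}
For $c\in\RR^n$, let $\cvar(c)$ be the number of sign changes of the cyclic sequence obtained from $c$ by deleting its zeros. It is an even number. Writing $\Delta r\coloneqq(r_{i+1}-r_i)_{i=1}^n$, condition \ref{main_extrema} says that $\Delta r=0$ or $\cvar(\Delta r)\ge4$. The following is a special case of a theorem of Gantmacher and Krein \cite{GK02}.

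\begin{lemma}\label{variation}
Let $u_1,\dots,u_n\in\RR^3$ be totally positive. If $\sum_ic_iu_i=0$ and $c\ne0$, then $\cvar(c)\ge4$.
\end{lemma}

\begin{proof}
The linear form $u\mapsto\sum_j\det(u_j,u_{j+1},u)$ is positive on every $u_i$, so $\cvar(c)\ne0$. Suppose that $\cvar(c)=2$. After a cyclic shift, $c_1,\dots,c_k\ge0\ge c_{k+1},\dots,c_n$ for some $1\le k<n$. Put
\[
h(u)\coloneqq\det(u_n+u_1,\,u,\,u_k+u_{k+1}).
\]
For $i\le k$, expanding $h(u_i)$ gives four nonnegative determinants which are not all zero, so $h(u_i)>0$. In the same way $h(u_i)<0$ for $i>k$. Hence $\sum_ic_ih(u_i)>0$, a contradiction.
\end{proof}

The first sentence of this proof also shows that a convex spherical polygon lies in an open hemisphere.

\subsection{Extrema of circumradii}

\begin{proposition}\label{necessity}
The circumradii of a coherent convex polygon in the plane or on the sphere satisfy condition \ref{main_extrema}.
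\end{proposition}

\begin{proof}
Let $o_i$ and $r_i$ be the center and radius of the circle through $z_{i-1},z_i,z_{i+1}$, and let $\ell_i$ be the length of edge $i$. Let $\nu_i$ be the positive multiple of $z_i\times z_{i+1}$ such that $\langle\nu_i,z\rangle=\sn(d)$ when $z$ has signed distance $d$ from the line of edge $i$. Write $d_i$ and $d_i'$ for the signed distances of $o_i$ and $o_{i+1}$ from this line. Both are positive by coherence. By the Pythagorean theorem, $d_i'-d_i$ therefore has the same sign as $r_{i+1}-r_i$.

In the plane, put $f_i(z)\coloneqq r_i^2-|z-o_i|^2$. Then $f_{i+1}-f_i$ is an affine function which vanishes at $z_i$ and $z_{i+1}$. Comparing gradients, it equals $c_i\langle\nu_i,\cdot\rangle$ with $c_i=2(d_i'-d_i)$.

On the sphere, put $f_i\coloneqq o_i/\cos r_i\in\RR^3$. Then $f_{i+1}-f_i$ is orthogonal to $z_i$ and $z_{i+1}$, so it equals $c_i\nu_i$ with
\[
c_i=\frac{\sin d_i'}{\cos r_{i+1}}-\frac{\sin d_i}{\cos r_i}=\frac{\tan d_i'-\tan d_i}{\cos(\ell_i/2)}.
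\]

In both cases $\sum_ic_i\nu_i=0$, and $c$ has the same signs as $\Delta r$. Now apply Lemma \ref{variation} to $(\nu_i)$.
\end{proof}

\begin{example}\label{incoherent}
Coherence cannot be dropped. The convex quadrilateral with vertices $(-3,1)$, $(-1,0)$, $(1,0)$, $(2,1)$ has squared circumradii $(\frac{25}2,\frac{85}4,5,\frac{17}2)$, a sequence with only two local extrema.
\end{example}

\section{Prescribing inradii}\label{sec:inradii}

\noindent In this section we prove that \ref{main_extrema} and \ref{main_in} are equivalent. We identify the plane with $\CC$, and assume that $0$ is an interior point of $K$.

\subsection{The closing condition}
Fix outer normal directions $\phi_1<\dots<\phi_n<\phi_{n+1}=\phi_1+2\pi$ with all gaps less than $\pi$. Let $p_i$ be the intersection of the support lines of $K$ with normals $\phi_i$ and $\phi_{i+1}$. Since $K$ has no corners, each of the $n$ support lines touches $K$ at a point lying strictly inside the other $n-1$ half-planes. Hence $p_1,\dots,p_n$ is a convex $n$-gon.

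\begin{lemma}\label{closing}
There is a convex $n$-gon with outer normals $\phi_1,\dots,\phi_n$ and $K$-inradii $r_1,\dots,r_n$ if and only if $\sum_i(r_{i+1}-r_i)p_i=0$.
\end{lemma}

\begin{proof}
Let $(z_i)$ be a convex polygon with these normals. The body $c+r_iK$ touches the lines of the edges $i-1,i,i+1$ from their inner sides exactly when $c+r_ip_{i-1}=z_i$ and $c+r_ip_i=z_{i+1}$. So the $i$th $K$-inradius is the unique positive number with
\[
z_{i+1}-z_i=r_i(p_i-p_{i-1}).
\]
The path with these edge vectors closes if and only if $\sum_ir_i(p_i-p_{i-1})=0$, and it is then a convex polygon. Summation by parts gives the stated condition.
\end{proof}

\subsection{A loop of thin polygons}

\begin{proposition}\label{inradii}
Conditions \ref{main_extrema} and \ref{main_in} of Theorem \ref{main} are equivalent.
\end{proposition}

\begin{proof}
Put $w\coloneqq\Delta r$. If \ref{main_in} holds, then $\sum_iw_i(1,p_i)=0$ by Lemma \ref{closing}, and \ref{main_extrema} follows from Lemma \ref{variation}.

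Conversely, assume \ref{main_extrema}. If $w=0$, then any normals will do. Otherwise there are $i_1<i_2<i_3<i_4$ at which $w$ is nonzero and alternates in sign. Consider the convex set
\[
\Pi\coloneqq\{t\in(0,\pi/2)^n\mid t_1+\dots+t_n=\pi\}.
\]
To $t\in\Pi$ we assign the normals $\phi_i\coloneqq2(t_1+\dots+t_{i-1})$, and we put $\psi_i(t)\coloneqq\phi_i+t_i$. If $h$ is the support function of $K$, then
\begin{equation}\label{vertex}
p_i(t)=e^{\ii\psi_i(t)}\left(\frac{h(\phi_i)+h(\phi_{i+1})}{2\cos t_i}+\ii\,\frac{h(\phi_{i+1})-h(\phi_i)}{2\sin t_i}\right).
\end{equation}
The function $h$ is positive and Lipschitz, so the second summand in \eqref{vertex} is bounded on $\Pi$. By Lemma \ref{closing}, it is enough to find a zero of
\[
\Phi:\Pi\to\CC,\qquad\Phi(t)\coloneqq\sum_iw_ip_i(t).
\]

For $k$ modulo $4$, let $v_k\in\overline\Pi$ have entries $\pi/2$ in positions $i_k$ and $i_{k+1}$, and zeros elsewhere. Let $\sigma_k$ be the segment from $v_{k-1}$ to $v_k$, and let $\sigma$ be the loop $\sigma_1\sigma_2\sigma_3\sigma_4$. On $\sigma_k$ we have $t_{i_k}=\pi/2$, and we define
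\[
u(t)\coloneqq\sgn(w_{i_k})\,e^{\ii\psi_{i_k}(t)}.
\]
At $v_k$ the angles $\psi_{i_k}$ and $\psi_{i_{k+1}}$ differ by $\pi$, so $u$ is continuous on $\sigma$. Its argument is constant on $\sigma_1$ and $\sigma_4$, and decreases by $\pi$ on each of $\sigma_2$ and $\sigma_3$. Thus $u$ has winding number $-1$.

Move $\sigma$ into $\Pi$ by setting $t^\eps\coloneqq(1-\eps)t+\eps(\pi/n,\dots,\pi/n)$. We claim that
\begin{equation}\label{positive}
\operatorname{Re}\big(\Phi(t^\eps)\overline{u(t)}\big)>0\quad\text{for all }t\in\sigma
\end{equation}
when $\eps>0$ is small. Let $t\in\sigma_k$. Up to a uniformly bounded error, the index $i$ contributes
\[
H_i\,w_i\sgn(w_{i_k})\,\frac{\cos\big(\psi_i(t^\eps)-\psi_{i_k}(t)\big)}{\cos t_i^\eps}
\]
to the left side, where $\min h\le H_i\le\max h$. There are three cases:
\begin{itemize}[itemsep=2pt]
\item If $i=i_k$, the contribution tends to $+\infty$ as $\eps\to0$, uniformly in $t$.
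\item If $t_i\le\pi/4$, then $t_i^\eps\le\pi/4$, so the contribution is uniformly bounded.
\item Otherwise $i=i_{k\pm1}$ and $t_i>\pi/4$. Then $w_i\sgn(w_{i_k})<0$. Also $\psi_i(t)-\psi_{i_k}(t)\equiv\pm(\pi/2+t_i)$ modulo $2\pi$, and this angle has cosine less than $-1/\sqrt2$. So the contribution is positive for small $\eps$.
\end{itemize}
This proves \eqref{positive}. Hence the loop $t\mapsto\Phi(t^\eps)$ has winding number $-1$ about $0$. Since $\Pi$ is convex, $\Phi$ has a zero.
\end{proof}

\section{Prescribing circumradii}\label{sec:circumradii}

\noindent In this section we prove the remaining implications, working in the plane and on the sphere simultaneously.

\begin{proposition}\label{circumradii}
Condition \ref{main_extrema} implies \ref{main_circum}. If all $r_i<\pi/2$, it also implies \ref{main_sphere}.
\end{proposition}

A regular polygon realizes a constant sequence, so we assume from now on that $\cvar(\Delta r)\ge4$.

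\subsection{Motions}
A \newword{frame} is a point together with a unit tangent vector. We use three basic motions of frames. The motion $\Turn(A)$ turns left by the angle $A$, and $\Step(q)$ advances a distance $q$ along a geodesic. The motion $\Arc_\rho(\gamma)$ travels counterclockwise along a circle of radius $\rho$ through the central angle $2\gamma$. Products are read from left to right. These motions generate a copy of the group of orientation-preserving isometries. Put
\[
[q;A,B]\coloneqq\Turn(A)\Step(q)\Turn(B).
\]
Since $\Step(q)\Turn(\pi)\Step(q)=\Turn(\pi)$, we have
\begin{equation}\label{gluing}
[q;A,B]\,[q;A',B']=1\quad\text{if}\quad A+B'=B+A'=\pi.
\end{equation}

For $0\le\gamma\le\pi$, let $\lambda_\rho(\gamma)$ be the length of the chord of the arc above, and let $\Omega_\rho(\gamma)\in[0,\pi]$ be the angle between the arc and this chord. Then
\begin{equation}\label{arc}
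\Arc_\rho(\gamma)=[\lambda_\rho(\gamma);\Omega_\rho(\gamma),\Omega_\rho(\gamma)],\qquad\sn(\lambda_\rho(\gamma)/2)=\sn(\rho)\sin\gamma.
\end{equation}
In the plane $\Omega_\rho(\gamma)=\gamma$, and on the sphere $\tan\Omega_\rho(\gamma)=\cos\rho\tan\gamma$. In both cases $\Omega_\rho$ is an increasing homeomorphism of $[0,\pi]$ with $\Omega_\rho(\pi-\gamma)=\pi-\Omega_\rho(\gamma)$. Moreover,
\begin{equation}\label{superadditive}
\Omega_\rho(\gamma_1+\gamma_2)\ge\Omega_\rho(\gamma_1)+\Omega_\rho(\gamma_2)\quad\text{if }\gamma_1+\gamma_2\le\pi.
\end{equation}
To see this, call the three terms $\Omega,\Omega_1,\Omega_2$. The triangle formed by the three chords has angles $\Omega-\Omega_1$, $\Omega-\Omega_2$ and $\pi-\Omega_1-\Omega_2$, and their sum is at least $\pi$. The degenerate cases follow by continuity.

For $0\le\ell\le2\rho$, write $\ell=\lambda_\rho(\gamma)$ with $0\le\gamma\le\pi/2$, and define $\angle_\rho(\ell)\coloneqq\Omega_\rho(\gamma)$. Explicitly,
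\[
\angle_\rho(\ell)=\arcsin\frac{\tn(\ell/2)}{\tn\rho}.
\]
In particular $\angle_\rho(2\rho)=\pi/2$, and $\angle_\rho(\ell)$ is strictly decreasing in $\rho$ when $\ell>0$.

\subsection{Length vectors}
Put $L_i\coloneqq2\min(r_i,r_{i+1})$. A \newword{length vector} is a point $\ell\in\prod_i[0,L_i]$. It is \newword{strict} if $0<\ell_i<L_i$ for all $i$. Define
\[
\alpha_i\coloneqq\angle_{r_i}(\ell_i),\qquad\beta_i\coloneqq\angle_{r_{i+1}}(\ell_i),\qquad M_i\coloneqq[\ell_i;\alpha_i,\beta_i].
\]
Note that $M_i=1$ if $\ell_i=0$. Performing $M_1,\dots,M_n$ in order traces a polygonal path with edge lengths $\ell_i$. We call $\ell$ \newword{closed} if $M_1\cdots M_n=1$; this does not depend on which edge comes first.

\begin{lemma}\label{convex}
Let $\ell^0$ be a closed length vector with three or four nonzero entries. Suppose that $\beta_i+\alpha_j<\pi$ whenever $i$ is a nonzero edge of $\ell^0$ and $j$ is the next one. Then every strict closed length vector sufficiently near $\ell^0$ traces a coherent convex $n$-gon with circumradii $r$.
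\end{lemma}

\begin{proof}
The path of $\ell^0$ has three or four corners, and turns left by an angle in $(0,\pi)$ at each. Any three of these corners are cyclically consecutive, so they form a convex polygon. On the sphere this polygon lies in an open hemisphere, which we project centrally to the plane. The projection preserves geodesics, and takes left turns by angles in $(0,\pi)$ to left turns by angles in $(0,\pi)$.

The total rotation of the frame in the plane depends continuously on $\ell$ near $\ell^0$. It lies in $2\pi\mathbb Z$ when $\ell$ is closed, and equals $2\pi$ at $\ell^0$. A nearby strict closed $\ell$ turns left by $\beta_{i-1}+\alpha_i\in(0,\pi)$ at its $i$th vertex $z_i$. It therefore traces a convex $n$-gon.

Consider the frame at $z_i$ between $M_{i-1}$ and $M_i$, and the circle of radius $r_i$ tangent to it on the left. By \eqref{arc}, the edges $i-1$ and $i$ are chords of counterclockwise arcs of this circle, each shorter than a semicircle. So the circle passes through $z_{i-1},z_i,z_{i+1}$, and its center lies strictly to the left of both edges.
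\end{proof}

The motion along an interval of edges is easy to compute when all of its inner vertices have the same radius:

\begin{lemma}\label{inscribed}
Let $a<b$ and $r_{a+1}=\dots=r_b=\rho$. For $a\le i\le b$ write $\ell_i=\lambda_\rho(\gamma_i)$ with $0\le\gamma_i\le\pi/2$, and suppose that $\omega\coloneqq\gamma_a+\dots+\gamma_b\le\pi$. Then $M_a\cdots M_b=[q;A,B]$, where
\begin{equation}\label{type}
q=\lambda_\rho(\omega),\qquad A=\Omega_\rho(\omega)+\alpha_a-\beta_a,\qquad B=\Omega_\rho(\omega)+\beta_b-\alpha_b.
\end{equation}
Moreover,
\begin{equation}\label{lower}
A\ge\alpha_a+\alpha_b\quad\text{and}\quad B\ge\beta_a+\beta_b.
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta_i=\Omega_\rho(\gamma_i)$ for $i<b$ and $\alpha_i=\Omega_\rho(\gamma_i)$ for $i>a$. By \eqref{arc},
\[
M_a\cdots M_b=\Turn(\alpha_a-\beta_a)\Arc_\rho(\omega)\Turn(\beta_b-\alpha_b),
\]
which gives \eqref{type}. By \eqref{superadditive} we have $\Omega_\rho(\omega)\ge\Omega_\rho(\gamma_a+\gamma_b)\ge\beta_a+\alpha_b$, which gives \eqref{lower}.
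\end{proof}

\subsection{The two lowest minima}
A \newword{plateau} is a maximal cyclic interval of vertices on which $r$ is constant. At least two plateaus are local minima. Let $P$ be one of lowest value, and let $Q$ be one of lowest value among the remaining local minima. Denote the value of $r$ on $Q$ by $R$.

Let $W$ be the maximal cyclic interval of vertices containing $P$ on which $r\le R$. Any local minimum other than $P$ has value at least $R$, so its two neighbors have values greater than $R$. Hence $P$ is the only local minimum in $W$. Let $\rho_1,\dots,\rho_k$ be the values of the plateaus in $W$, in order, and let $\rho_0$ and $\rho_{k+1}$ be the values just before and just after $W$. For some $1\le c\le k$ we then have
\begin{equation}\label{valley}
\rho_0>R\ge\rho_1>\dots>\rho_c<\dots<\rho_k\le R<\rho_{k+1}.
\end{equation}
For $0\le j\le k$, let $e_j$ be the edge along which $r$ passes from $\rho_j$ to $\rho_{j+1}$.

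We split the edges into two cyclic intervals. The interval $E'$ consists of the edges with an endpoint in $Q$. These are an edge $f$ entering $Q$, then $m\coloneqq|Q|-1$ edges inside $Q$, and an edge $g$ leaving $Q$. Note that $r_f>R$ and $r_{g+1}>R$. The interval $E$ consists of all other edges, and contains $e_0,\dots,e_k$ in this order.

\subsection{A disk of degenerate paths}
For $1\le j\le k$, let $D_j\subseteq\prod_{i\in E}[0,L_i]$ be the rectangle on which all coordinates other than $\ell_{e_{j-1}}$ and $\ell_{e_j}$ vanish. Put
\[
D\coloneqq D_1\cup\dots\cup D_k.
\]
Let $u_j\in D$ be the point whose only nonzero coordinate is $\ell_{e_j}=L_{e_j}$. Then $D$ is the cone from $0$ over the polygonal arc
\[
\Gamma:\quad u_0,\ u_0+u_1,\ u_1,\ u_1+u_2,\ \dots,\ u_{k-1}+u_k,\ u_k,
\]
so it is homeomorphic to a closed disk. Put $u_*\coloneqq u_{c-1}+u_c$. The boundary of $D$ consists of four consecutive arcs:
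\begin{itemize}[itemsep=2pt]
\item $\Gamma_1$, the segment from $0$ to $u_0$;
\item $\Gamma_2$, the part of $\Gamma$ from $u_0$ to $u_*$;
\item $\Gamma_3$, the part of $\Gamma$ from $u_*$ to $u_k$;
\item $\Gamma_4$, the segment from $u_k$ to $0$.
\end{itemize}

On $D_j$, apply Lemma \ref{inscribed} to the edges from $e_{j-1}$ to $e_j$, with $\rho=\rho_j$. This expresses the motion along $E$ as $[q;A,B]$. If at most one length $\ell_i$ is nonzero, then \eqref{type} reduces to $(q,A,B)=(\ell_i,\alpha_i,\beta_i)$. So the formulas agree on the overlaps of the rectangles, and define continuous functions $q,A,B$ on $D$.

\begin{lemma}\label{long}
We have $0\le q\le2R$ on $D$, and $q$ vanishes exactly at $0$ and $u_*$. Also $B\ge\pi/2$ on $\Gamma_2$, and $A\ge\pi/2$ on $\Gamma_3$.
\end{lemma}

\begin{proof}
On $D_j$ we have $q=\lambda_{\rho_j}(\omega)\le2\rho_j\le2R$, and $q=0$ exactly when $\omega\in\{0,\pi\}$. The case $\omega=\pi$ means that $\ell_{e_{j-1}}=\ell_{e_j}=2\rho_j$. By \eqref{valley} this happens only for $j=c$, at the point $u_*$.

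At each point of $\Gamma_2$, some $e_j$ with $j<c$ has its maximal length $2\rho_{j+1}$. Then $\beta_{e_j}=\pi/2$, and \eqref{lower} gives $B\ge\pi/2$. At each point of $\Gamma_3$, some $e_j$ with $j\ge c$ has its maximal length $2\rho_j$. Then $\alpha_{e_j}=\pi/2$, and $A\ge\pi/2$.
\end{proof}

Next we choose lengths on $E'$ which span a chord of the same length $q$. Define $\theta:D\to[0,\pi/2]$ by $\lambda_R(\theta)=q$. Since $\Gamma_2\cap\Gamma_3=\{u_*\}$, we may put
\[
\tau\coloneqq\frac{\dist(\cdot,\Gamma_3)}{\dist(\cdot,\Gamma_2)+\dist(\cdot,\Gamma_3)},\qquad x\coloneqq\tau\theta,\qquad y\coloneqq(1-\tau)\theta
\]
on $D\setminus\{u_*\}$. As $\theta(u_*)=0$, the functions $x$ and $y$ extend continuously to $D$. We have $y=0$ on $\Gamma_2$ and $x=0$ on $\Gamma_3$. Give the edges inside $Q$ length zero, and set
\[
\ell_f\coloneqq\lambda_R(\pi/2-x),\qquad\ell_g\coloneqq\lambda_R(\pi/2-y).
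\]
By Lemma \ref{inscribed} with $\omega=\pi-\theta$, the motion along $E'$ is $[q;A',B']$, where
\begin{equation}\label{short}
A'=\pi-\angle_R(q)+\alpha_f-\beta_f,\qquad B'=\pi-\angle_R(q)+\beta_g-\alpha_g.
\end{equation}
Each point of $D$ now determines a full length vector. By \eqref{gluing}, this vector is closed at every common zero of
\[
F\coloneqq A+B'-\pi\quad\text{and}\quad G\coloneqq B+A'-\pi.
\]

\subsection{Signs on the boundary}

\begin{lemma}\label{signs}
We have $F<0$ on $\Gamma_1$, $G\ge0$ on $\Gamma_2$, $F\ge0$ on $\Gamma_3$, and $G<0$ on $\Gamma_4$. Every common zero of $F$ and $G$ lies in the open set
\[
U\coloneqq\{p\in D\setminus\partial D\mid0<q(p)<2R\}.
\]
\end{lemma}

\begin{proof}
Since $r_{g+1}>r_g$, we have $0<\beta_g<\alpha_g$ unless $\ell_g=0$, that is, unless $y=\pi/2$. If $x=0$, then $\beta_f=\pi/2$, so $B'\ge\pi/2+\beta_g$ by \eqref{lower}. Together with \eqref{short}, this gives
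\begin{equation}\label{F}
F\le A-\angle_R(q),\qquad\text{and}\qquad F\ge A-\pi/2\ \text{ if }x=0,
\end{equation}
and both inequalities are strict unless $y=\pi/2$. Symmetrically,
\begin{equation}\label{G}
G\le B-\angle_R(q),\qquad\text{and}\qquad G\ge B-\pi/2\ \text{ if }y=0,
\end{equation}
and both inequalities are strict unless $x=\pi/2$. In particular, all four are strict when $q<2R$.

On $\Gamma_1$ we have $A=\angle_{\rho_0}(q)\le\angle_R(q)$, strictly if $q>0$. So $F<0$ there by \eqref{F}. In the same way $G<0$ on $\Gamma_4$. By Lemma \ref{long}, \eqref{F} and \eqref{G}, we have $F\ge0$ on $\Gamma_3$ and $G\ge0$ on $\Gamma_2$, strictly where $q<2R$.

Since $q$ vanishes only on $\partial D$, it remains to rule out a common zero with $q=2R$. Suppose that there is one in $D_j$. Then $\rho_j=R$ and $\omega=\pi/2$ in \eqref{type}. By \eqref{valley} we have $j=1$ or $j=k$, and by symmetry we may take $j=1$. Then
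\[
A=\pi/2+\alpha_{e_0}-\beta_{e_0}\le\pi/2=\angle_R(q),
\]
with equality only if $\ell_{e_0}=0$. By \eqref{F}, the equation $F=0$ forces $\ell_{e_0}=0$ and $y=\pi/2$. But then $x=0$ and $B=\beta_{e_1}\le\pi/2$, so \eqref{G} gives $G<0$, a contradiction.
\end{proof}

\subsection{Opening the collapsed edges}
We use the Poincar\'e--Miranda theorem \cite{Kul97} in the following form. Let $F,G$ be continuous on a closed disk whose boundary is divided into consecutive arcs $\Gamma_1,\dots,\Gamma_4$. If $F\le0$ on $\Gamma_1$, $G\ge0$ on $\Gamma_2$, $F\ge0$ on $\Gamma_3$ and $G\le0$ on $\Gamma_4$, then $F$ and $G$ have a common zero. With Lemma \ref{signs} this gives a closed length vector. To obtain a strict one, we perturb the family before applying the theorem.

\begin{proof}[Proof of Proposition \ref{circumradii}]
The set $Z$ of common zeros of $F$ and $G$ is a compact subset of $U$. Choose a continuous function $\chi:D\to[0,1]$ which equals $1$ on a neighborhood of $Z$ and has compact support $N\subseteq U$. For a point of $N$ and small $\eps\ge0$, put
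\[
\ell_i^\eps\coloneqq\eps L_i+(1-2\eps)\ell_i\quad\text{for }i\in E.
\]
The map $(q,A,B)\mapsto[q;A,B]$ is a covering from $(0,2R)\times\RR^2$ onto the open set of motions which displace a frame by a distance in $(0,2R)$. (On the sphere these coordinates are Euler angles.) Hence for some $\eps_0>0$ the motion of $\ell^\eps$ along $E$ can be written as $[q^\eps;A^\eps,B^\eps]$, where the three parameters are continuous on $N\times[0,\eps_0]$, reduce to $q,A,B$ at $\eps=0$, and satisfy $0<q^\eps<2R$.

Define $\theta^\eps\in(0,\pi/2)$ by $\lambda_R(\theta^\eps)=q^\eps$, and put
\[
\tau^\eps\coloneqq\eps+(1-2\eps)\tau,\qquad x^\eps\coloneqq\tau^\eps(\theta^\eps+m\eps),\qquad y^\eps\coloneqq(1-\tau^\eps)(\theta^\eps+m\eps).
\]
Give $f$ the length $\lambda_R(\pi/2-x^\eps)$, each of the $m$ edges inside $Q$ the length $\lambda_R(\eps)$, and $g$ the length $\lambda_R(\pi/2-y^\eps)$. For small $\eps>0$ we have $x^\eps,y^\eps\in(0,\pi/2)$ throughout $N$, so the resulting length vector $\ell^\eps$ is strict. By Lemma \ref{inscribed} with $\omega=\pi-\theta^\eps$, its motion along $E'$ is $[q^\eps;A'^\eps,B'^\eps]$, with $A'^\eps$ and $B'^\eps$ given by \eqref{type}. The functions
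\[
F^\eps\coloneqq A^\eps+B'^\eps-\pi,\qquad G^\eps\coloneqq B^\eps+A'^\eps-\pi
\]
converge uniformly on $N$ to $F$ and $G$ as $\eps\to0$.

Now consider the continuous map
\[
H^\eps\coloneqq(1-\chi)\,(F,G)+\chi\,(F^\eps,G^\eps):D\to\RR^2.
\]
It agrees with $(F,G)$ on $\partial D$, so it has a zero $p_\eps$ by Lemma \ref{signs} and the Poincar\'e--Miranda theorem. Since $H^\eps\to(F,G)$ uniformly, there is a sequence $\eps\to0$ along which $p_\eps$ converges to a point $p_0\in Z$. Eventually $\chi(p_\eps)=1$, and then $\ell^\eps(p_\eps)$ is closed by \eqref{gluing}. We have obtained strict closed length vectors converging to the closed length vector $\ell^0$ of $p_0$.

It remains to check the hypotheses of Lemma \ref{convex} for $\ell^0$. Since $0<q(p_0)<2R$, the edges $f$ and $g$ are nonzero, and so are one or two edges of $E$. At the two corners where $E$ meets $E'$, the turning angle is less than $\pi$ because $\alpha_f,\beta_g<\pi/2$. A turning angle of $\pi$ at a corner within $E$ or within $E'$ would force both adjacent edges to be diameters of the circle there. This would give $q(p_0)=0$, which is false. So Lemma \ref{convex} applies, and yields the required polygon.
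\end{proof}

\begin{remark}
If a convex spherical polygon has circumradii $r_i$, then its polar polygon has inradii $\pi/2-r_i$. Hence Proposition \ref{circumradii} also shows that every sequence in $(0,\pi/2)$ satisfying \ref{main_extrema} is the sequence of inradii of a convex spherical polygon.
\end{remark}

\section{Open problems}\label{sec:problems}

\noindent Here are three questions which our arguments leave unanswered.

\subsection{Hyperbolic polygons}
The inequality \eqref{superadditive} is reversed in the hyperbolic plane, so our proof of the signs on $\Gamma_2$ and $\Gamma_3$ does not apply there.

\begin{problem}
Which sequences are the circumradii of a coherent convex hyperbolic polygon?
\end{problem}

\subsection{Realization spaces}
Prescribing the radii leaves $n$ edge lengths subject to three closing conditions. One therefore expects a family of solutions of dimension $n-3$.

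\begin{problem}
Describe the topology of the space of coherent convex polygons with given circumradii, up to rigid motions. Is it always connected?
\end{problem}

\subsection{Dropping coherence}
By Example \ref{incoherent}, more sequences occur when coherence is not required.

\begin{problem}
Which sequences are the circumradii of an arbitrary convex $n$-gon?
\end{problem}

\section{Example of the construction: a pentagon}\label{sec:example}

\noindent One might hope to simplify Section \ref{sec:circumradii} by keeping only the four edges attached to the two minima $P$ and $Q$, that is, by replacing $D$ with the single rectangle $D_c$. We show that this fails already for a pentagon in the plane.

\subsection{Setup}
Take
\[
r=\left(1,\ 10,\ \tfrac15,\ \tfrac14,\ \tfrac{11}{10}\right).
\]
Then $P=\{3\}$, $Q=\{1\}$, $R=1$ and $W=\{3,4\}$, so $k=2$ and $c=1$. The edges are $(e_0,e_1,e_2)=(2,3,4)$, $f=5$ and $g=1$. The disk $D$ is the union of the rectangle $D_1$, on which $\ell_4=0$, and the rectangle $D_2$, on which $\ell_2=0$. In the plane \eqref{lower} holds with equality, so
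\[
A=\alpha_2+\alpha_3+\alpha_4,\qquad B=\beta_2+\beta_3+\beta_4.
\]
By \eqref{short}, the equations $F=G=0$ read
\begin{equation}\label{pentagon}
A=x+\arccos\left(\tfrac1{10}\cos y\right),\qquad B=y+\arccos\left(\tfrac{10}{11}\cos x\right),
\end{equation}
where $x,y\ge0$ and $x+y=\theta=\arcsin(q/2)$.

\subsection{Locating the solutions}
We claim that \eqref{pentagon} has no solution on $D_1$, however $\theta$ is split into $x$ and $y$. On $D_1$ we have $q\le\frac25$, so $\theta<12^\circ$. Since $\arccos(\cos\eta\cos x)\le\eta+x$ for $\eta,x\in[0,\pi/2]$, the equations \eqref{pentagon} would give
\[
A-B\ge\arccos\tfrac1{10}-\arccos\tfrac{10}{11}-\theta>84^\circ-25^\circ-12^\circ=47^\circ.
\]
On the other hand, $\alpha_2\le\beta_2$, and $\alpha_3-\beta_3=\alpha_3-\arcsin(\frac45\sin\alpha_3)$ is increasing in $\alpha_3\in[0,\pi/2]$. Hence on $D_1$ we have
\[
A-B\le\arccos\tfrac45<37^\circ,
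\]
which proves the claim. All common zeros of $F$ and $G$ therefore lie in $D_2\setminus D_1$. In the pentagons produced by Proposition \ref{circumradii}, the edge which nearly collapses is edge $2$, the one joining the largest radius to the smallest.

\end{document}
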